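# Cubic-quintic nonlinear Helmholtz equation: Modulational and orbital stability of chirped elliptic waves of arbitrary amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stability of the chirped elliptic waves of the cubic-quintic nonlinear Helmholtz (CQNLH) equation, with no expansion in the amplitude, the chirp or the nonparaxial parameter. We first reduce their modulational instability (MI) to an explicit quartic equation. For defocusing nonlinearities we prove that every such wave is modulationally stable, under one condition on its carrier. The condition is automatic for normal dispersion and in the paraxial limit, and its constant is optimal for anomalous dispersion. In the first two cases we also prove nonlinear orbital stability under co-periodic perturbations. These results appear to be new even for the cubic-quintic nonlinear Schrödinger (NLS) equation. Finally, we find the stability threshold of chirped trains of widely separated bright pulses. In a focusing Kerr medium, nonparaxiality alone opens a window of stable phase steps.

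**An exact periodic wave is useful as a pulse train only if slow variations of its spacing and phase do not grow. For the Kerr NLS equation, integrability decides this question. Once a quintic or nonparaxial term is added, general answers for chirped waves have been limited to small amplitudes, long periods or numerical samples. Here we express the stability matrix through the gap between a function and its chord. Elementary convexity then settles the question for a whole family of waves at once.**

## I. Introduction

The nonlinear Helmholtz equation retains the second longitudinal derivative that the paraxial approximation discards. With cubic and quintic nonlinearities it reads

$$
iq_z+\kappa q_{zz}+\frac s2q_{tt}+(\alpha|q|^2+\beta|q|^4)q=0. \tag{1}
$$

Here $\kappa\ge0$ is the nonparaxial parameter, and $s=1$ ($s=-1$) denotes anomalous (normal) dispersion. We call the nonlinearities *defocusing* if $s\alpha\le0$ and $s\beta\le0$, not both zero.

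Bright and dark solitons of Eq. (1) were found by Christian, McDonald and Chamorro-Posada [1]. Tamilselvan, Kanna and Govindarajan [2] analyzed the MI of its plane waves and constructed chirped elliptic and solitary waves, which they propagated numerically for selected parameters. Chirped elliptic waves were later found in coupled Helmholtz systems, where stability was tested by simulation [3].

More is known for $\kappa=0$. In the Kerr case, defocusing elliptic waves are orbitally stable under co-periodic perturbations [4] and spectrally stable [5], while focusing ones are spectrally unstable [6]. For general nonlinearities, MI has been reduced to a finite-dimensional criterion, the failure of hyperbolicity of Whitham's modulation equations [7–10]. Leisman *et al.* [8] evaluated this criterion numerically for the quintic equation. The work closest to ours is that of Audiard and Rodrigues [10], who also gave a criterion for orbital stability and resolved both criteria in the small-amplitude and long-period limits. Orbital stability is also known for some unchirped cubic-quintic waves [11].

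We know of no proof of either kind of stability for the whole chirped family of a nonintegrable equation of this type. We give such proofs here, and they include $\kappa>0$. For $s=1$ and $\kappa>0$, Eq. (1) is elliptic, and evanescent modes make its initial-value problem ill posed. In that case we consider only slow modulations.

Section II derives the MI criterion. Section III applies it to defocusing nonlinearities, competing nonlinearities and bright pulse trains. Section IV treats the nonlinear dynamics, and Sec. V concludes. Three calculations are placed in the appendices.

## II. Modulational instability of chirped waves in the CQNLH system

### A. Chirped elliptic waves

Consider a wave with inverse velocity $u$ and wave number $k$, and put

$$
\gamma=1+2s\kappa u^2,\qquad b=\frac{s(1-2\kappa k)}{\sqrt\gamma},\qquad \mu=2sk(1-\kappa k)+b^2u^2 .
$$

Throughout we assume $b\neq0$ and $\gamma>0$. The second assumption restricts $u$ only when $s=-1$. The substitution

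$$
q=e^{i(bux-kz)}V(x,\zeta),\qquad x=\frac{t-uz}{\sqrt\gamma},\qquad \zeta=\frac{\sqrt\gamma\,z}{b}
$$

turns Eq. (1) into

$$
(\partial_x-\vartheta\partial_\zeta)^2V+\varepsilon V_{\zeta\zeta}+2iV_\zeta=W_\rho(|V|^2)V, \tag{2}
$$

where $\varepsilon=2s\kappa/b^2$, $\vartheta=2s\kappa u/b$ and

$$
W(\rho)=C-\mu\rho+A\rho^2+B\rho^3,\qquad A=-s\alpha,\qquad B=-\tfrac23s\beta .
$$

These constants satisfy

$$
1+\varepsilon\mu=b^{-2},\qquad \varepsilon+\vartheta^2=\varepsilon\gamma . \tag{3}
$$

Traveling waves are the solutions $V=U(x)$. Let $\rho=|U|^2$, and let primes denote $d/dx$. The quantity $J=\operatorname{Im}(\bar UU')$ is constant, and we fix the constant $C$ by the first integral $|U'|^2=W(\rho)$. Hence

$$
\tfrac14\rho'^2=P(\rho):=\rho W(\rho)-J^2, \tag{4}
$$

and the chirp is $-(bu+J/\rho)/\sqrt\gamma$. Equation (4) corrects the coefficients of the first integral printed in Ref. [2]. In particular, its constant term is negative, so the intensity cannot approach zero when $J\ne0$.

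A *chirped elliptic wave* is a solution with $J\neq0$ whose intensity oscillates between simple zeros $0<\rho_-<\rho_+$ of $P$. If $T$ is the period of $\rho$, then $U(x+T)=e^{i\eta}U(x)$ for some real $\eta$. We will not need its expression in Jacobi functions.

### B. Dispersion relation and MI gain

Identify $\mathbb C$ with $\mathbb R^2$, so that multiplication by $i$ becomes $\mathsf R=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$. A perturbation $e^{\lambda(\zeta+\vartheta x)}v(x)$ of $U$ obeys

$$
Lv=\varepsilon\lambda^2v+2\lambda\mathsf Rv,\qquad Lv=-v''+W_\rho v+2W_{\rho\rho}(U\cdot v)U. \tag{5}
$$

By phase and translation invariance, the columns of $\mathsf Z=(\mathsf RU,\,-U')$ lie in the kernel of $L$. Direct calculation gives

$$
\Gamma:=\mathsf Z^T\mathsf Z=\begin{pmatrix}\rho&-J\\-J&W\end{pmatrix},\qquad \det\Gamma=P,\qquad 2\mathsf Z^T\mathsf Z'=\Gamma',\qquad 2\mathsf Z^T\mathsf R\mathsf Z=\rho'\mathsf R .
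$$

Jacobi's classical substitution $v=\mathsf Z\chi$ therefore yields

$$
\mathsf Z^TLv=-(\Gamma\chi')'. \tag{6}
$$

The matrix $\mathsf Z$ is singular at the turning points $x_\pm$, where $\rho=\rho_\pm$. All coefficients are analytic, so we work on a line slightly above the real $x$ axis, where $\mathsf Z$ is invertible. We write $\oint$ for the integral over one period of this line, and set

$$
\langle F\rangle=-\oint \frac{F}{P}\,dx .
$$

For polynomial $F(\rho)$ this is a complete elliptic integral.

For $\lambda\ne0$, define $X_0$ and $X_1$ by $X_1=\chi$ and $\Gamma\chi'=-\lambda\mathsf RX$, where $X=X_0+\rho X_1$. Since $\Gamma^{-1}\mathsf R=\mathsf R\Gamma/P$, Eq. (5) is equivalent to

$$
\mathsf S\begin{pmatrix}X_0\\X_1\end{pmatrix}'=\lambda\begin{pmatrix}-\Gamma X/P\\-\rho\Gamma X/P+\varepsilon\Gamma X_1\end{pmatrix},\qquad \mathsf S=\begin{pmatrix}0&-\mathsf R\\ \mathsf R&0\end{pmatrix}.
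$$

This periodic system is exactly linear in $\lambda$, and $\mathsf S=\mathsf S^T=\mathsf S^{-1}$. Its monodromy matrix is thus $\mathsf M(\lambda)=1+\lambda\mathsf{SQ}+O(\lambda^2)$, where

$$
\mathsf Q=\begin{pmatrix}\langle\Gamma\rangle&\langle\rho\Gamma\rangle\\ \langle\rho\Gamma\rangle&\langle\rho^2\Gamma\rangle+\varepsilon\int_0^T\Gamma\,dx\end{pmatrix}. \tag{7}
$$

The matrix $\mathsf Q$ is symmetric, and it is real by Eq. (11) below. Perturbations bounded in $t$ exist precisely when $e^{\lambda\vartheta T}\mathsf M(\lambda)$ has an eigenvalue $e^{i\theta}$ with $\theta$ real. Slow modulations are therefore governed by the monic quartic

$$
\Delta(\sigma)=\det(\mathsf Q-\sigma\mathsf S)=\det(\mathsf{SQ}-\sigma). \tag{8}
$$

This is the nonparaxial counterpart of the criteria in Refs. [7–10]. We distinguish two cases.

(i) *$\Delta$ has a nonreal root $\sigma$.* Put $\lambda=i\theta y$. As $\theta\to0$, the function $\theta^{-4}\det(e^{\lambda\vartheta T}\mathsf M-e^{i\theta})$ tends to $\det[y(\mathsf{SQ}+\vartheta T)-1]$, locally uniformly in $y$. Hurwitz's theorem gives bounded modes with $\lambda=i\theta/(\sigma+\vartheta T)+o(\theta)$. The wave is *modulationally unstable*. At the modulation frequency $\Omega=\theta/(T\sqrt\gamma)$, the power gain per unit $z$ is

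$$
\frac{2\gamma T}{|b|}\left|\Omega\,\operatorname{Im}\frac1{\sigma+\vartheta T}\right|+o(\Omega).
$$

(ii) *$\Delta$ has four distinct real roots $\sigma_j$.* We then call the wave *modulationally stable*. The eigenvalues of $\mathsf M$ are $e^{\Lambda_j(\lambda)}$, with $\Lambda_j=\sigma_j\lambda+O(\lambda^2)$ analytic. For imaginary $\lambda$, Eq. (5) is formally self-adjoint, so this set of eigenvalues is invariant under reflection in the unit circle. Since the $\sigma_j$ are real and distinct, each eigenvalue is its own reflection when $\lambda$ is small. All four branches of the dispersion relation are therefore exactly real near the origin.

Suppose in addition that $\Delta(-\vartheta T)\neq0$, meaning that the input line $z=0$ is not a characteristic of the modulations. Then each map $\lambda\mapsto\Lambda_j+\vartheta T\lambda$ is locally invertible and preserves the imaginary axis. Hence no bounded mode with small $|\lambda|$ grows. For $\kappa>0$, a given $b$ and a given profile, the extra condition excludes at most four values of $u$. Section IV shows that it always holds for defocusing waves with $\kappa=0$ or $s=-1$.

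### C. A chord formula for the stability matrix

Put $\ell_+=\rho_+-\rho$, $\ell_-=\rho-\rho_-$, $p=\ell_+\ell_-$ and $D=\rho_+-\rho_-$. For a function $\Phi(\rho)$, let $\widehat\Phi$ be its *chord*, the affine function that agrees with it at $\rho_\pm$. Then

$$
W=\widehat W-pG,\qquad G=A+B(\rho_++\rho_-+\rho). \tag{9}
$$

The quadratic $\rho\widehat W-J^2$ vanishes at $\rho_\pm$, so it equals $h_0p$ for a constant $h_0$. Comparing coefficients, we obtain

$$
P=ph,\qquad h=h_0-\rho G,\qquad h_0=\frac{J^2}{\rho_+\rho_-}=\mu-A(\rho_++\rho_-)-B(\rho_+^2+\rho_+\rho_-+\rho_-^2). \tag{10}
$$

The function $h$ is positive on $[\rho_-,\rho_+]$. We write $h_\pm=h(\rho_\pm)$.

For $F$ analytic on this interval, we have

$$
\langle F\rangle=\int_{\rho_-}^{\rho_+}\frac{\widehat\Phi-\Phi}{p^{3/2}}\,d\rho,\qquad \Phi=Fh^{-3/2}. \tag{11}
$$

Indeed, $F/P=\Phi\sqrt h/p$, and $\widehat\Phi\sqrt h/p$ is a linear combination of the functions

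$$
\frac{\sqrt h}{\ell_\pm}=\pm\frac1{2D}\left(\frac{\rho'}{\ell_\pm\sqrt h}\right)',
$$

which integrate to zero over a period. The remainder has no poles. We may move its contour to the real axis and use Eq. (4), which gives Eq. (11).

From now on, we identify a constant vector $(X_0,X_1)\in\mathbb R^4$ with the affine function $X(\rho)=X_0+\rho X_1$. The quadratic forms of $\mathsf Q$ and $\mathsf S$ are

$$
\mathcal Q(X)=\langle X^T\Gamma X\rangle+\varepsilon\int_0^TX_1^T\Gamma X_1\,dx,\qquad \mathcal S(X)=2X_1^T\mathsf RX_0 .
$$

If $X=l(\rho)n$, with $l$ a scalar affine function and $n\in\mathbb R^2$, then

$$
\mathcal S(X)=0,\qquad \mathcal Q(X)=n^T\langle f\Gamma\rangle n,\qquad f=l^2-\varepsilon l_\rho^2P . \tag{12}
$$

## III. Modulationally stable chirped waves

### A. Periodic waves with defocusing nonlinearities ($s\alpha\le0$, $s\beta\le0$)

**Result 1.** *For defocusing nonlinearities, every chirped elliptic wave satisfying*

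$$
2(1-2\kappa k)^2\ge1+2s\kappa u^2 \tag{13}
$$

*is modulationally stable. Condition (13) holds automatically if $\kappa=0$ or $s=-1$. If $s=1$, $\alpha=0$, $\beta<0$ and (13) fails, then modulationally unstable chirped elliptic waves exist with the same $\kappa$, $k$ and $u$.*

The condition involves neither $C$ nor $J$. It holds with a wide margin for the values $\kappa=0.02$, $k=0.26$, $u=0.01$ used in Ref. [2].

By Eq. (3), condition (13) says that $\varepsilon\mu\le1$. Here $A,B\ge0$, so on $[\rho_-,\rho_+]$ the function $G$ is positive, $h$ is concave and strictly decreasing, and $0<h<\mu$. In particular, (13) holds whenever $\varepsilon\le0$. The instability statement is proved in Appendix B. We prove stability in three steps.

*Step 1: two positive planes.* Let $\nu=3/4$ if $\varepsilon\ge0$, and $\nu=1/2$ if $\varepsilon<0$. Define affine functions $l_1$ and $l_2$ by

$$
l_1(\rho_-)=l_2(\rho_-)=h_-^\nu,\qquad l_1(\rho_+)=-l_2(\rho_+)=h_+^\nu .
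$$

We claim that $\langle f\Gamma\rangle$ is positive definite for $l=l_1$ and for $l=l_2$. Inside the interval, $\Gamma$ is positive definite, and Eq. (9) gives the matrix inequality $\Gamma\le\widehat\Gamma$.

If $\varepsilon\ge0$, strict concavity of $h^{3/4}$ gives $|l|\le l_1<h^{3/4}$ inside the interval. Thus $fh^{-3/2}$ is less than 1 inside and equals 1 at the ends. The matrix $\Phi=fh^{-3/2}\Gamma$ satisfies $\Phi<\Gamma\le\widehat\Gamma=\widehat\Phi$, and Eq. (11) proves the claim.

If $\varepsilon<0$, then $l^2=\widehat h-l_\rho^2p$ with $l_\rho\ne0$, and $1+\varepsilon h>1+\varepsilon\mu>0$. Hence

$$
f=\widehat h-(1+\varepsilon h)l_\rho^2p<h
$$

inside the interval. It follows that $\Phi<\Gamma/\sqrt h$ there, with equality at the ends. Appendix A shows that $\Gamma/\sqrt h$ lies below its chord, so Eq. (11) again proves the claim.

*Step 2: two negative vectors.* The vectors $n_\pm=(J/\rho_\pm,1)^T$ are independent and span the kernels of $\Gamma(\rho_\pm)$. Equations (9) and (10) give $n_\pm^T\Gamma n_\pm=\ell_\pm g_\pm$, where

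$$
g_\pm=\frac{h_0D}{\rho_\pm}-\ell_\mp G=\frac{hD+\rho_\mp\ell_\pm G}{\rho_\pm}\ge\frac{hD}{\rho_\pm},\qquad
\partial_\rho g_\pm=\mp[A+B(\rho_\pm+2\rho)]. \tag{14}
$$

Therefore

$$
\mathcal Q(\ell_\mp n_\pm)=-\int_0^Tg_\pm\left(\frac{\ell_\mp}h-\varepsilon\ell_\pm\right)dx . \tag{15}
$$

Both values are negative if $\varepsilon\le0$.

For $\varepsilon>0$, an integration by parts in $\rho$ gives, for any smooth $g$,

$$
\int_0^T(\ell_--\ell_+)g\,dx=\int_0^Tp\left(2g_\rho-\frac{gh_\rho}h\right)dx .
$$

Equation (15) then becomes

$$
\mathcal Q(\ell_\mp n_\pm)=-\int_0^T\frac{\ell_\mp g_\pm}h(1-\varepsilon N_\pm)\,dx,\qquad
N_\pm=h+(\rho-\rho_\pm)\left(\frac{2h\,\partial_\rho g_\pm}{g_\pm}-h_\rho\right). \tag{16}
$$

We insert the bound $h/g_\pm\le\rho_\pm/D$, write $\ell_\pm=D-\ell_\mp$, and expand $h$ by Eq. (10). The result is

$$
N_\pm-\mu\le-A\rho_\mp+B(\rho-\rho_\mp)(\rho+\rho_\mp+2\rho_\pm)-\frac{2\rho_\pm\ell_\mp}D\,[A+B(\rho_\pm+2\rho)] .
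$$

For the lower sign, no term is positive and the last is negative inside the interval. For the upper sign, $\rho_+>D$ bounds the right side by $-A\rho_-+B\ell_-(\rho_--3\rho)$, which is also negative there. Thus $N_\pm<\mu$, and both values in Eq. (16) are negative when $\varepsilon\mu\le1$.

*Step 3: counting the roots.* Write $X=l_1Y_1+l_2Y_2$ with $Y_1,Y_2\in\mathbb R^2$. In these coordinates, $\mathcal Q-\sigma\mathcal S$ has the matrix

$$
\begin{pmatrix}\mathsf B_{11}&\mathsf B(\sigma)\\ \mathsf B(\sigma)^T&\mathsf B_{22}\end{pmatrix},\qquad \mathsf B(\sigma)=\mathsf B_{12}-c\sigma\mathsf R,
$$

where $c\ne0$ and each $\mathsf B_{ij}$ is symmetric. By Step 1, $\mathsf B_{11}$ and $\mathsf B_{22}$ are positive definite.

Since $l_1\pm l_2$ is a positive multiple of $\ell_\pm$, Step 2 forces

$$
n_-^T\mathsf B_{12}n_-<0<n_+^T\mathsf B_{12}n_+ .
$$

Hence $\det\mathsf B_{12}<0$, and $\det\mathsf B(\sigma)=\det\mathsf B_{12}+c^2\sigma^2$ vanishes at two points $\pm\sigma_0$, with $\sigma_0>0$. At either point, the form is positive definite on the three-dimensional space where $Y_2\in\ker\mathsf B(\pm\sigma_0)$. It is negative on $\ell_+n_-$. Consequently $\Delta(\pm\sigma_0)<0$.

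The bilinear form of $\mathcal S$ does not vanish on the pair $\ell_+n_-$, $\ell_-n_+$, because $n_+^T\mathsf Rn_-\ne0$. There is thus a real $\sigma_*$ for which these two vectors are orthogonal with respect to $\mathcal Q-\sigma_*\mathcal S$. They then span a negative plane. By Step 1 there is also a positive plane, so $\Delta(\sigma_*)>0$.

It remains to locate $\sigma_*$. The negative plane is the graph $Y_2=\mathsf FY_1$, where $\mathsf Fn_\mp=\pm n_\mp$, so that $\det\mathsf F=-1$. Since the diagonal blocks are positive, $Y^T\mathsf B(\sigma_*)\mathsf FY<0$ for all $Y\neq0$. A real $2\times2$ matrix with this property has positive determinant. Hence $\det\mathsf B(\sigma_*)<0$, that is, $|\sigma_*|<\sigma_0$.

At the points $-\infty<-\sigma_0<\sigma_*<\sigma_0<\infty$, the quartic $\Delta$ therefore has the signs $+,-,+,-,+$. It has four distinct real roots. ∎

### B. Periodic waves with competing nonlinearities ($\alpha>0$, $\beta<0$) and other powers

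For $\varepsilon\ge0$, Step 1 used only that $G\ge0$ and that $h$ is concave and strictly decreasing. This gives two extensions.

First, let $s=1$ and $\alpha>0>\beta$. *A chirped elliptic wave is modulationally stable if*

$$
2\rho_-+\rho_+\ge\frac{3\alpha}{2|\beta|}\qquad\text{and}\qquad \varepsilon\max_{[\rho_-,\rho_+]}\left(h+2\rho_+|h_\rho|\right)<1. \tag{17}
$$

The first inequality says that $G\ge0$, so $h_\rho=-G-B\rho<0$, and $h$ is concave because $B>0$. Equation (14) gives $\mp\partial_\rho g_\pm\le|h_\rho|$, whence $N_\pm\le h+2\rho_+|h_\rho|$. All three steps then apply. For $\kappa=0$ the second inequality is automatic.

Second, let $\kappa=0$ and replace the nonlinearity by any finite sum of defocusing powers $|q|^{2j}q$ with real $j\ge1$. Now $G$ and $-h$ are the second divided differences of $W$ and $P$ at $(\rho_-,\rho_+,\rho)$. The inequalities $\partial_\rho^2W>0$, $\partial_\rho^3P>0$ and $\partial_\rho^4P\ge0$ supply the hypotheses of Step 1, and Step 2 is immediate for $\varepsilon=0$. Thus *all chirped periodic waves of these NLS equations are modulationally stable.*

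### C. Chirped trains of bright solitary waves

Let $\mu=-a^2$ with $a>0$, and suppose that $a^2+A\rho+B\rho^2$ has a smallest positive zero $\rho_0$, which is simple. For $C=J=0$, Eq. (4) then describes a bright solitary wave $U_0$. Define

$$
M(a)=\int_{\mathbb R}|U_0|^2dx,\qquad K=\int_{\mathbb R}|U_0'|^2dx,\qquad m_1=M-\varepsilon K,\qquad m_2=a\frac{dM}{da}+\varepsilon a^2M .
$$

The neighboring chirped waves have

$$
C=-2ad\cos\varphi,\qquad J=d\sin\varphi,\qquad 0<|\varphi|<\pi,
$$

with $d>0$ small. As $d\to0$ their pulses separate, and the phase step between adjacent pulses tends to $\varphi$. Appendix C shows that the four numbers $a\sqrt d\,\sigma_j$ tend to $\pm\sqrt{\tau_1}$ and $\pm\sqrt{\tau_2}$, where $\tau_{1,2}$ solve

$$
\tau^2+(m_1+m_2)\,\tau\cos\varphi+m_1m_2=0. \tag{18}
$$

Simple real roots and nonreal roots of a real polynomial both persist under small real perturbations. This proves the following threshold.

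**Result 2.** *Fix $\varphi$ and let $d$ be sufficiently small. If $m_1m_2<0$, the train is modulationally unstable. If $m_1m_2>0$, it is modulationally stable when*

$$
-(m_1+m_2)\cos\varphi>2\sqrt{m_1m_2},
$$

*and modulationally unstable when the opposite strict inequality holds.*

For the Kerr medium $s=\alpha=1$, $\beta=0$, we have $U_0=a\operatorname{sech}ax$, $M=2a$, $K=2a^3/3$ and $\varepsilon=2\kappa/(1+2\kappa a^2)$. The stable window is

$$
\cos\varphi<0,\qquad |\sin\varphi|<\frac{4\kappa a^2}{3+8\kappa a^2}. \tag{19}
$$

It is empty for $\kappa=0$, in agreement with Ref. [6], and it opens for every $\kappa>0$.

A quintic term of either sign has a similar effect. For $\kappa=0$ and $A=-1$, one finds $dM/da=2/(1-4Ba^2)$. This is positive and strictly monotone when $B\ne0$, so $m_1$ and $m_2$ are positive and unequal.

In the paraxial setting, stabilization of unchirped periodic waves by competing nonlinearities has been observed numerically [12]. The ratio $m_2/m_1$ at $\kappa=0$ also governs the asymptotic two-pulse equations of Zhu and Yang [13].

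## IV. Nonlinear dynamics of perturbed chirped waves

Let $\kappa=0$ or $s=-1$, and put $\delta=-\varepsilon\gamma\ge0$ and $\mathcal D=\vartheta\partial_x-\mathsf R$. Equation (2) becomes

$$
\delta V_{\zeta\zeta}+2\mathcal DV_\zeta-V_{xx}+W_\rho V=0 .
$$

We consider co-periodic solutions, $V(x+T)=e^{i\eta}V(x)$. The linear part generates a group, and $H^1$ is an algebra. The problem is therefore locally well posed for $(V,V_\zeta)\in H^1\times L^2$. When $\delta=0$, the second component is omitted here and below.

**Result 3.** *For defocusing nonlinearities with $\kappa=0$ or $s=-1$, every chirped elliptic wave is orbitally stable. That is, co-periodic solutions that start sufficiently close to $(U,0)$ exist for all $z$ and stay as close as desired to its translates and phase rotations.*

The proof uses the energy-momentum method [14], in which the task is to verify positivity under the constraints. The conserved quantities are

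$$
\mathcal E=\frac12\int_0^T\left(\delta|V_\zeta|^2+|V_x|^2+W(|V|^2)\right)dx,\qquad
\mathcal N=\int_0^T(\mathsf RV,\,-V_x)^T(\delta V_\zeta+\mathcal DV)\,dx\in\mathbb R^2 .
$$

The wave is a critical point of $\mathcal E$. For a variation $(v,w)$, the Hessian of $\mathcal E$ and the linearized constraints are

$$
\mathcal H=\int_0^T(v\cdot Lv+\delta|w|^2)\,dx,\qquad \int_0^T\mathsf Z^T(\delta w+2\mathcal Dv)\,dx=0 .
$$

Suppose first that $v$ and $w$ are real analytic, and put $\psi=(\mathsf Z^{-1}v)'$. By Eq. (6) and integration by parts, the Hessian, the periodicity of $\mathsf Z^{-1}v$ and the constraints take the forms

$$
\mathcal H=\oint(\psi^T\Gamma\psi+\delta\,w\cdot w)\,dx,\qquad \oint\psi\,dx=0,\qquad \oint(\rho\mathsf R\psi+\vartheta\Gamma\psi+\delta\mathsf Z^Tw)\,dx=0. \tag{20}
$$

The function $\psi$ is periodic and real analytic, apart from principal parts $c_\pm n_\pm(x-x_\pm)^{-2}$ at the turning points.

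Let $\mathcal M$ be the space of *all* pairs $(\psi,w)$ with this regularity, and define $\mathcal H$ on $\mathcal M$ by the first formula in Eq. (20). This form is real. Indeed, $\Gamma$ is even about $x_\pm$ and $\Gamma n_\pm=O((x-x_\pm)^2)$, so the integrand has no residues. Moreover, $\mathcal H$ is positive definite on the subspace $c_+=c_-=0$, which has codimension two.

For each affine function $X(\rho)$, the pair

$$
\Xi_X=(\Gamma^{-1}\mathsf RX-\vartheta X_1,\;-\mathsf ZX_1)
$$

belongs to $\mathcal M$. By the last two formulas in Eq. (20), every constrained variation is $\mathcal H$-orthogonal to every $\Xi_X$. Using Eq. (3), we also find

$$
\mathcal H(\Xi_X)=-\mathcal Q(X)-\vartheta T\,\mathcal S(X). \tag{21}
$$

By Step 1 of Sec. III A, $\mathcal H$ is therefore negative definite on the plane $\{\Xi_{l_1n}:n\in\mathbb R^2\}$.

Any nonzero element of $\mathcal M$ orthogonal to this plane has $\mathcal H>0$. Otherwise there would be a three-dimensional nonpositive subspace, and it would meet the positive subspace of codimension two. Hence $\mathcal H>0$ on constrained analytic variations, unless $w=0$ and $v$ is a constant combination of $\mathsf RU$ and $U'$.

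By density, $\mathcal H\ge0$ on all constrained variations in $H^1\times L^2$. A variation with $\mathcal H=0$ is then a minimizer. It solves a linear Euler-Lagrange equation with analytic coefficients and forcing, so it is analytic and is one of the symmetry modes just described.

Since $\mathcal H$ is a compact perturbation of a coercive form, it is coercive on the constrained variations orthogonal to these modes. For a large constant $c_0$, the Hessian of

$$
\mathcal E+c_0\,|\mathcal N-\mathcal N(U,0)|^2
$$

is consequently coercive on all variations orthogonal to them. This functional is conserved, invariant under both symmetries and critical at the wave. Its excess over its value at the wave thus controls the squared distance to the orbit, as long as that distance is small. Continuity in $\zeta$ gives stability, and the resulting bound gives global existence. ∎

The proof needs only one positive plane from Step 1. For $\kappa=0$, it therefore also covers both families in Sec. III B.

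Equation (21) also settles the point left open in Sec. II B. If $X\neq0$ lies in the span of $\ell_+n_-$ and $\ell_-n_+$, then $\Gamma X$ vanishes at $\rho_\pm$, so $\Xi_X$ is nonzero and has no poles. Thus $\mathcal Q+\vartheta T\mathcal S$ has a negative plane as well as a positive one, and $\Delta(-\vartheta T)>0$.

## V. Conclusion

We have extended the MI analysis of the CQNLH system from plane waves to its chirped elliptic waves. With defocusing nonlinearities, these waves are modulationally stable at every amplitude and chirp under condition (13), which is sharp for the quintic medium. When the initial-value problem is well posed, they are also orbitally stable under co-periodic perturbations. For widely separated bright pulses we have located the stable phase steps, including the purely nonparaxial window (19).

Modulational stability concerns small $|\lambda|$, and orbital stability concerns co-periodic data. Neither excludes instabilities with finite $|\lambda|$ and a different period. For focusing or competing nonlinearities outside the ranges of Secs. III B and III C, the criterion (8) still applies, but we have not classified its roots.

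## Appendix A: Chord inequality for normal dispersion

We show that $\Gamma/\sqrt h$ lies below its chord for defocusing nonlinearities. Fix $\rho\in(\rho_-,\rho_+)$ and put

$$
r=\sqrt h,\qquad r_\pm=\sqrt{h_\pm},\qquad S_\pm=G+B\rho_\pm,\qquad e_\pm=\frac{r_\pm(r+r_\pm)}{S_\pm}.
$$

Equation (10) gives $h_\pm=h+(\rho-\rho_\pm)S_\pm$. Also $r_+<r<r_-$ and $S_+\ge S_->0$, so $0<e_+<e_-$. By Eq. (9), the chord of $\Gamma/r$ minus $\Gamma/r$ equals $p/r$ times the matrix

$$
\frac{\Gamma(\rho_+)}{De_+}-\frac{\Gamma(\rho_-)}{De_-}+\begin{pmatrix}0&0\\0&G\end{pmatrix}.
$$

The upper left entry of this matrix is positive. Its determinant is

$$
\frac{G\,E[e]-h_0}{e_+e_-},\qquad\text{where}\quad E[y]=\frac{\rho_+y_--\rho_-y_+}D .
$$

Split $e_\pm=h_\pm/S_\pm+rr_\pm/S_\pm$. Since $h_\pm/S_\pm=h/S_\pm+\rho-\rho_\pm$, the first part contributes

$$
G\,E[h_\pm/S_\pm]=h_0-\frac{hB^2\rho_+\rho_-}{S_+S_-}.
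$$

Since $r_+/S_+\le r_-/S_-$, the second part satisfies $E[rr_\pm/S_\pm]\ge rr_-/S_-\ge h/S_-$. Therefore

$$
G\,E[e]-h_0\ge\frac h{S_-}\left(G-B\rho_-\frac{B\rho_+}{S_+}\right)\ge\frac h{S_-}(G-B\rho_-)>0 .
$$

The matrix is positive definite, as required.

## Appendix B: Optimality of condition (13)

Let $A=0$, $B>0$, $\varepsilon>0$ and $\varepsilon\mu>1$. We consider long trains of gray pulses, following the principle that such trains inherit instabilities of their limit [15].

We use $\rho_\pm$ as parameters in place of $C$ and $J$. By Eq. (10), $h_+=0$ when $\mu=B(3\rho_+^2+2\rho_+\rho_-+\rho_-^2)$. Along this curve,

$$
D|h_\rho(\rho_+)|=BD(3\rho_++\rho_-)\to\mu\qquad\text{as }\rho_-\to0 .
$$

Fix $\rho_->0$ so small that $\varepsilon D|h_\rho(\rho_+)|>1$ on the curve, and let $\rho_+$ increase toward it. Then $h_+\to0$ and

$$
h\asymp g_+\asymp h_++\ell_+,\qquad g_-\asymp1,\qquad T\asymp|\log h_+| .
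$$

All but a vanishing fraction of the period is spent where $h_+\ll\ell_+\ll1$.

Let $Q_{ij}$ be the entries of $\mathcal Q$ in the basis $\ell_+n_-,\ \ell_-n_+,\ \ell_-n_-,\ \ell_+n_+$. The form $\mathcal S$ couples only the first vector to the second and the third to the fourth. Since $n_+^T\Gamma n_-=-pG$, all entries except $Q_{33}$ and $Q_{44}$ are ordinary integrals.

The ratios $Q_{11}/T$, $Q_{22}/T$ and $Q_{12}/T$ have finite limits $q_{11}$, $q_{22}$ and $q_{12}$. By Eq. (15),

$$
q_{11}=g_-(\rho_+)\left(\varepsilon D-\frac1{|h_\rho(\rho_+)|}\right)>0,\qquad q_{22}<0 .
$$

The bounds $\int_0^Tdx/h=O(h_+^{-1})$ and $\int_0^T\ell_+\,dx=O(1)$ give

$$
Q_{13},Q_{23}=O(h_+^{-1}),\qquad Q_{14},Q_{24}=O(1),\qquad Q_{34}=O(T).
$$

For the two remaining entries we use Eq. (11). The function $\ell_-^2g_-h^{-3/2}$ is increasing, so the integrand for $Q_{33}$ is nonnegative. The region $h_+\le\ell_+\le2h_+$ alone gives $Q_{33}\ge c\,h_+^{-2}$ for some $c>0$. The function $\ell_+^{1/2}g_+(\ell_+/h)^{3/2}$ is decreasing, because $h$ is positive and concave. The integrand for $Q_{44}$ is therefore nonnegative too, and $Q_{44}\ge\varepsilon\int_0^T\ell_+g_+\,dx\ge c$.

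Now put $\sigma=Ty$, and divide the four basis vectors by $\sqrt T$, $\sqrt T$, $\sqrt{Q_{33}}$ and $\sqrt{Q_{44}}$. The determinant of $\mathcal Q-\sigma\mathcal S$ tends, locally uniformly in $y$, to

$$
q_{11}q_{22}-(q_{12}-c_1y)^2,
$$

with $c_1\ne0$ real. Since $q_{11}q_{22}<0$, this polynomial has nonreal zeros. By Hurwitz's theorem, so does $\Delta$ for small $h_+$.

## Appendix C: Dispersion relation for bright pulse trains

For the waves of Sec. III C,

$$
P=(a\rho-d\cos\varphi)^2-d^2+A\rho^3+B\rho^4 .
$$

Thus $\rho_-\sim d(1+\cos\varphi)/a$, $\rho_+\to\rho_0$ and $T=O(|\log d|)$. Near a minimum, $a\rho/d\to\cos\varphi+\cosh2ax$. The phase step $\int_0^TJ\,dx/\rho$ therefore tends to

$$
\int_{\mathbb R}\frac{a\sin\varphi\,dx}{\cos\varphi+\cosh2ax}=\varphi .
$$

Write $I_n=\langle\rho^n\rangle=-\frac12\int\rho^nP^{-3/2}d\rho$, where the path is a loop around $[\rho_-,\rho_+]$. Let the loop leave the point $d\cos\varphi/a$ along rays at angles $\pm\pi/4$, and close it at a fixed distance from the zeros of $P$. On this loop $|P|\ge c(d+|\rho|)^2$. Hence $I_2=O(|\log d|)$, and $I_n$ converges for $n\ge3$. Differentiating $M=\frac12\int\rho P^{-1/2}d\rho$ at $d=0$ shows that $I_3\to a^{-1}dM/da$.

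For $n=0,1$, we rescale $\rho$ by $d$ and use dominated convergence. With $x$ running just above the real axis,

$$
d^2I_0\to-\int\frac{dx}{\sinh^22ax}=\frac1a,\qquad
d\,I_1\to-\int\frac{\cos\varphi+\cosh2ax}{a\sinh^22ax}\,dx=\frac{\cos\varphi}{a^2}.
$$

Also $\langle\rho^2W\rangle=-\int_0^T\rho\,dx+J^2I_1\to-M$ and $\int_0^T\Gamma\,dx\to\operatorname{diag}(M,K)$.

Denote the upper left, off-diagonal and lower right blocks in Eq. (7) by $\mathsf Q_0$, $\mathsf Q_1$ and $\mathsf Q_2$. These estimates give

$$
d\,\mathsf Q_0\to\begin{pmatrix}a^{-2}\cos\varphi&-a^{-1}\sin\varphi\\-a^{-1}\sin\varphi&-\cos\varphi\end{pmatrix},\qquad
\mathsf Q_1=O(|\log d|),\qquad
\mathsf Q_2\to\begin{pmatrix}m_2/a^2&0\\0&-m_1\end{pmatrix}.
$$

The matrix $\sqrt d\,\mathsf{SQ}$ is similar to

$$
\begin{pmatrix}-\sqrt d\,\mathsf R\mathsf Q_1&-\mathsf R\mathsf Q_2\\ d\,\mathsf R\mathsf Q_0&\sqrt d\,\mathsf R\mathsf Q_1\end{pmatrix},
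$$

whose diagonal blocks tend to zero. The numbers $a\sqrt d\,\sigma_j$ therefore tend to the square roots, of both signs, of the eigenvalues of $\lim(-a^2d\,\mathsf R\mathsf Q_2\mathsf R\mathsf Q_0)$. This limit has trace $-(m_1+m_2)\cos\varphi$ and determinant $m_1m_2$, which proves Eq. (18).

## References

1. J. M. Christian, G. S. McDonald and P. Chamorro-Posada, Phys. Rev. A **76**, 033833 (2007); **81**, 053831 (2010).
2. K. Tamilselvan, T. Kanna and A. Govindarajan, "Cubic-quintic nonlinear Helmholtz equation: Modulational instability, chirped elliptic and solitary waves," arXiv:1906.02908.
3. N. Saha, B. Roy and A. Khare, "Chirped elliptic waves: Coupled Helmholtz equations," arXiv:2202.12620.
4. T. Gallay and M. Hărăguş, "Orbital stability of periodic waves for the nonlinear Schrödinger equation," arXiv:math/0609027.
5. N. Bottman, B. Deconinck and M. Nivala, J. Phys. A **44**, 285201 (2011).
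6. B. Deconinck and B. L. Segal, Physica D **346**, 1 (2017).
7. S. Benzoni-Gavage, P. Noble and L. M. Rodrigues, J. Nonlinear Sci. **24**, 711 (2014).
8. K. P. Leisman, J. C. Bronski, M. A. Johnson and R. Marangell, "Stability of traveling wave solutions of nonlinear dispersive equations of NLS type," arXiv:1910.05392.
9. W. A. Clarke and R. Marangell, "Rigorous justification of the Whitham modulation theory for equations of NLS type," arXiv:2011.09656.
10. C. Audiard and L. M. Rodrigues, "About plane periodic waves of the nonlinear Schrödinger equations," arXiv:2105.08341.
11. G. Alves and F. Natali, "Periodic waves for the cubic-quintic non-linear Schrödinger equation: existence and orbital stability," arXiv:2110.01978.
12. Y. V. Kartashov, V. A. Vysloukh, A. A. Egorov and A. S. Zelenina, J. Opt. Soc. Am. B **21**, 982 (2004); D. Nath, B. Roy and R. Roychoudhury, Opt. Commun. **393**, 224 (2017).
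13. Y. Zhu and J. Yang, Phys. Rev. E **75**, 036605 (2007).
14. M. Grillakis, J. Shatah and W. Strauss, J. Funct. Anal. **94**, 308 (1990).
15. R. A. Gardner, J. Reine Angew. Math. **491**, 149 (1997).
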